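\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\TG}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Extremal Betti Numbers of Flag Complexes\\ with a Given Number of Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest $k$-th Betti number of a flag complex with $n$ vertices and $m$ edges, for every $k\geq 1$, every $m$, and all $n$ that are large in terms of $k$. Beers and Botnan solved this problem when $m$ is at most the number of edges of the Turán graph $\TG_{n,k+1}$, and left the denser range open. We show that in this range the maximum is attained by a complete $(k+1)$-partite graph, usually unbalanced, with a connected graph inserted into one class. This gives the exact upper envelope of the Betti curves of Vietoris--Rips filtrations on $n$ points.

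The main step is a sharp bound, with a unique extremal limit, on the density of maximal $(k+1)$-cliques in a graph of given edge density. It extends a theorem of Füredi and Maleki from edges to cliques of every size.
\end{abstract}

\section{Introduction}
Topological data analysis studies a finite metric space through its Vietoris--Rips complexes. Each of these is the flag complex $X(G)$ of the graph $G$ that joins two points when their distance is at most a given scale. If the distances are distinct, then increasing the scale adds one edge at a time and produces an \emph{edgewise filtration} $G_1\subseteq G_2\subseteq\cdots$. The \emph{Betti curve} $m\mapsto\beta_k(X(G_m))$ counts the intervals of the degree $k$ barcode that are alive at step $m$. We ask how high this curve can be at each step: what is the largest value of $\beta_k(X(G))$ for a graph $G$ with $n$ vertices and $m$ edges?

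Let $e_{n,k+1}$ be the number of edges of the Turán graph $\TG_{n,k+1}$. Beers and Botnan \cite{BB} answered the question for $m\leq e_{n,k+1}$, and proved that the answer is zero for $m>\binom{n-1}{2}+k$. The range in between, where the maximum decreases, behaves differently. They showed that the extremal graphs there need not contain the Turán graph and cannot all be placed in one filtration. They proposed the problem with prescribed $n$ and $m$ for future research, together with a conjecture for $k=1$.

In this paper we solve the problem in every degree $k\geq1$, for large $n$. For $m\geq e_{n,k+1}$ the answer is
\begin{equation}\label{eq:M}
M_k(n,m)=\max\Bigl\{q_0q_1\cdots q_k \;:\; \sum_{i=0}^k(q_i+1)+s=n,\quad \sum_{i=0}^k\binom{q_i+1}{2}+q_0s\leq\binom n2-m\Bigr\},
\end{equation}
where $q_0,\dots,q_k,s$ range over the non-negative integers.

\begin{remark}
Every edgewise filtration comes from a metric \cite[Appendix A]{BB}. Our bounds are therefore also sharp for Vietoris--Rips complexes of $n$-point metric spaces.
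\end{remark}

\subsection{Overview and contributions}
Section \ref{sec:background} collects some bounds on Betti numbers and describes the graphs that attain $M_k(n,m)$.

In Section \ref{sec:density} we solve the limiting problem (Theorem \ref{thm:graphon} and Corollary \ref{cor:stability}). For $\tau\geq1$ put $D=\tau^2+(k-1)\tau+1$. We show that
\[
\frac{m}{\binom n2}\to1-\frac{(k+2)\tau^2-2\tau+1}{D^2}\qquad\text{implies}\qquad \max\beta_k(X(G))=\Bigl(\frac{\tau^k}{D^{k+1}}+o(1)\Bigr)n^{k+1}.
\]
As $\tau$ varies, this covers all edge densities in $[k/(k+1),1)$. The same formula gives the largest number of maximal $(k+1)$-cliques. In both problems, all nearly extremal graphs have the same structure up to $o(n^2)$ edges.

Section \ref{sec:exact} contains the main result: the maximum is exactly $M_k(n,m)$ for all $n\geq n_0(k)$ and all $m\geq e_{n,k+1}$ (Theorem \ref{thm:main}).

In Section \ref{sec:barcodes} we determine how many intervals of a barcode can survive between two given steps after $e_{n,k+1}$, and we bound the total persistence in every degree. Section \ref{sec:discussion} states what remains open.

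\subsection{Related work}
Without a condition on the number of edges, $\beta_k$ is maximized by $\TG_{n,k+1}$ \cite{Kozlov,BB}. Chong and Nevo \cite{CN} bound the top Betti number of a flag complex in terms of its face numbers. That does not apply in our range, since for $m>e_{n,k+1}$ the complex has dimension greater than $k$. For $k=1$, large $n$ and $m\geq e_{n,2}$, our theorem shows that some maximizer has a complete bipartite spanning subgraph, which is the existence form of \cite[Conjecture 3]{BB}. We know of no earlier sharp bound for $k\geq2$ at edge densities strictly between $k/(k+1)$ and $1$.

The closest work in graph theory concerns edges that lie in no triangle, that is, maximal $2$-cliques. Füredi and Maleki \cite{FM} found their largest number asymptotically for given $n$ and $m$, and Gruslys and Letzter \cite{GL} found it exactly for large $n$. Our extremal graphs for $k=1$ have the same shape as theirs.

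In Section \ref{sec:density} we combine first-order optimality conditions with an induction on links. This strategy comes from the work of Razborov \cite{Razborov} and Reiher \cite{Reiher} on the minimum number of cliques. The pivoting inequality \eqref{eq:pivot} is due to Adamaszek \cite{Adamaszek} and is also the main tool in \cite{BB}.

\section{Background}\label{sec:background}
Throughout, $r=k+1$.

\medskip\noindent{\bf Graphs and complexes:} We mostly work with the complement $H=\overline G$, so that $X(G)$ is the independence complex $\Ind(H)$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods in $H$, $e(H)$ for the number of edges, and $\delta(H)$ for the minimum degree. A set $\sigma$ \emph{dominates} the vertices in $\bigcup_{v\in\sigma}N[v]$. The symbols $\sqcup$ and $\vee$ denote disjoint union and join of graphs.

\medskip\noindent{\bf Homology:} Betti numbers are reduced and taken over an arbitrary field. For $j\geq0$ we put
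\[h_j(H)=\beta_{j-1}(\Ind(H)),\qquad\text{so that}\qquad \beta_k(X(G))=h_r(\overline G).\]
Thus $h_0(H)=1$ if $H$ has no vertices. Otherwise $h_0(H)=0$, and $h_1(H)+1$ is the number of components of $\overline H$. For $S\subseteq V(H)$, the symbols $h_j(S)$, $e(S)$ and $\delta(S)$ refer to the induced subgraph $H[S]$.

\subsection{Elementary bounds on Betti numbers}
\begin{lemma}\label{lem:basic}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] For every vertex $u$, we have $h_j(H)\leq h_j(H-u)+h_{j-1}(H-N[u])$.
\item[(ii)] We have $h_j(H\sqcup H')=\sum_{i=0}^jh_i(H)h_{j-i}(H')$. In particular, if $h_j(H)>0$, then $H$ has no isolated vertex and at most $j$ components.
\item[(iii)] If $V(H)$ is a union of $j$ cliques of sizes at most $q_1+1,\dots,q_j+1$, then $h_j(H)\leq q_1\cdots q_j$. If it is a union of $j-1$ cliques, then $h_j(H)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are the Mayer--Vietoris sequence and the Künneth formula for joins. In (iii), $\Ind(H)$ is a subcomplex of a join of discrete sets, and its homology in the top degree of that join injects into the homology of the join.
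\end{proof}

Choose a vertex $v$ and an order on $N(v)$. For $u\in N(v)$, let $R_u$ be obtained from $V(H)$ by removing $N[u]$ and all vertices that precede $u$. Deleting the neighbors of $v$ in order leaves $v$ isolated, so Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:pivot}
h_j(H)\leq\sum_{u\in N(v)}h_{j-1}(R_u).
\end{equation}
We call this \emph{pivoting} at $v$.

\begin{lemma}\label{lem:chain}
Let $j\geq1$ and $h_j(H)>0$. There is a partition $V(H)=N_1\sqcup\dots\sqcup N_j$ with the following properties, where $S_i=N_i\cup\dots\cup N_j$ and $q_i=\delta(S_i)$. We have $h_j(H)\leq q_1\cdots q_j$, and $N_i$ consists of a closed neighborhood in $H[S_i]$ and at most $q_i-1$ further vertices.
\end{lemma}
\begin{proof}
Pivot at a vertex of minimum degree, let $S_2$ be a set $R_u$ for which $h_{j-1}(R_u)$ is largest, and repeat inside $S_2$. After $j$ steps we reach a set with $h_0>0$, which is empty.
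\end{proof}

In this lemma, $t_i=|N_i|-q_i-1$ is non-negative and $2e(H)\geq\sum_i|N_i|q_i\geq\sum_iq_i^2$. Hence every graph $H$ on $n\geq1$ vertices satisfies
\begin{equation}\label{eq:crude}
h_j(H)\leq\Bigl(\frac nj\Bigr)^j,\qquad h_j(H)\leq\Bigl(\frac{2e(H)}j\Bigr)^{j/2},\qquad h_j(H)\leq\delta(H)\min\bigl\{n,\sqrt{2e(H)}\bigr\}^{j-1}.
\end{equation}

The next lemma is a simple case of the domination bounds in \cite{Meshulam}. The one after it uses a lexicographic argument of the kind found in \cite{Kahle}.

\begin{lemma}\label{lem:packing}
If $H$ has $j+1$ vertices with pairwise disjoint closed neighborhoods, then $h_j(H)=0$.
\end{lemma}
\begin{proof}
This is clear for $j=0$. Otherwise pivot at one of these vertices. Every $R_u$ contains the other $j$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:order}
Let $H$ have $n$ vertices and let $j\geq1$. For an independent $j$-set $\sigma$, let $g(\sigma)$ be the number of vertices that $\sigma$ does not dominate. Then, for every vertex $w$,
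\[h_j(H)\leq\sum_\sigma\frac{j}{j+g(\sigma)}\qquad\text{and}\qquad h_j(H)\leq n^{j-1}+\sum_{\sigma\cap N(w)\neq\emptyset}\frac{j}{j+g(\sigma)}.\]
\end{lemma}
\begin{proof}
Order the vertices uniformly at random. Suppose that a vertex $x$ is not dominated by $\sigma$ and precedes all of $\sigma$. The boundary of $\sigma\cup\{x\}$ then expresses $\sigma$ in terms of simplices with an earlier first vertex. So the space of chains modulo boundaries is spanned by the sets $\sigma$ for which there is no such $x$. This happens with probability $j/(j+g(\sigma))$. For the second bound, put $w$ first and order the other vertices at random.
\end{proof}

\subsection{Model graphs}
Let $\Sigma(q,s)=K_q\vee\overline{K_{s+1}}$. It has $q+s+1$ vertices and $\binom{q+1}2+qs$ edges. Its complement consists of $K_{s+1}$ and $q$ isolated vertices, so $h_1(\Sigma(q,s))=q$.

\begin{definition}
A \emph{model} is a graph
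\[J(q_0,\dots,q_k;s)=\Sigma(q_0,s)\sqcup K_{q_1+1}\sqcup\dots\sqcup K_{q_k+1}.\]
A model $J$ \emph{beats} a graph $H$ if it has the same number of vertices, $e(J)\leq e(H)$, and $h_r(J)\geq h_r(H)$.
\end{definition}

The complement of a model is a complete $r$-partite graph with a clique inserted into one class. By Lemma \ref{lem:basic}(ii), $h_r(J)=q_0\cdots q_k$. Hence $M_k(n,m)$ is the largest value of $h_r$ on models with $n$ vertices and at most $\binom n2-m$ edges. We shall use two observations.
\begin{itemize}
\item Replacing $(q_0,s)$ by $(q_0+1,s-1)$ adds exactly $s$ edges.
\item Every graph $\bigsqcup_{i=0}^k\Sigma(q_i,s_i)$ is beaten by a model: renumber so that $q_0$ is smallest and take $s=\sum_i s_i$.
\end{itemize}

\begin{proposition}\label{prop:attain}
If $m\geq e_{n,r}$ and $M_k(n,m)>0$, then some graph $G$ with $n$ vertices and exactly $m$ edges has $\beta_k(X(G))=M_k(n,m)$. It can be chosen to be a complete $r$-partite graph with a connected graph inserted into one class.
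\end{proposition}
\begin{proof}
Let $J$ be an optimal model, so that $\overline J$ has at least $m$ edges. If $s=0$, then $\overline J$ is $r$-partite and has exactly $m$ edges. If $s\geq1$, then $\overline J$ has fewer than $m+s$ edges, since otherwise we could increase $q_0$. Delete the surplus edges from the clique $K_{s+1}$ in $\overline J$. It stays connected, so the Betti number is unchanged by Lemma \ref{lem:basic}(ii).
\end{proof}

\begin{example}
For $k=1$, $n=8$ and $m=21$, the optimal model is $J(1,2;3)$. Its complement is $K_{3,5}$ with a $K_4$ in the larger class, and $M_1(8,21)=2$. This is the example in \cite[Section 8]{BB}.
\end{example}

\section{The maximum density of maximal cliques}\label{sec:density}
Lemma \ref{lem:order} bounds $h_r(H)$ by a count of independent $r$-sets that dominate almost everything. We now maximize the limiting form of this count.

A \emph{graphon of mass $\nu$} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$, where $(\Omega,\mu)$ is a standard atomless measure space of total mass $\nu$. We think of $W$ as a limit of graphs $H$. Put $d(x)=\int W(x,y)\,d\mu(y)$ and $\rho(W)=\int d\,d\mu$. For $\mathbf x\in\Omega^r$ let
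\[\iota(\mathbf x)=\prod_{i<j}\bigl(1-W(x_i,x_j)\bigr),\qquad g(\mathbf x)=\int\prod_i\bigl(1-W(x_i,y)\bigr)\,d\mu(y),\]
and define
\[\varphi_r(W)=\frac1{r!}\int_{\{g=0\}}\iota\,d\mu^r.\]

We use three facts about graphons of mass $1$ \cite[Chapters 9--11]{Lovasz}. They form a compact space in the cut distance. Homomorphism densities are continuous on this space. If a sequence of graphs converges to $W$, then their vertices can be ordered so that the convergence holds in the cut norm.

The functions $\varphi_r^{(p)}=\frac1{r!}\int\iota\,(1-g)^p\,d\mu^r$, for $p=1,2,\dots$, are linear combinations of homomorphism densities, and they decrease to $\varphi_r$. So $\varphi_r$ is upper semicontinuous.

The \emph{link} $W_x$ is the function $W$ with the measure $(1-W(x,y))\,d\mu(y)$. It has mass $\nu-d(x)$. For $k\geq1$ put $f(x)=\varphi_k(W_x)$. If $g(\mathbf x)=0$, then $\sum_iW(x_i,y)\geq1$ for almost every $y$. By Fubini's theorem,
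\begin{equation}\label{eq:f}
\int f\,d\mu=r\varphi_r(W),\qquad \int W(x,y)f(y)\,d\mu(y)\geq\varphi_r(W)\quad\text{for almost every }x.
\end{equation}

\begin{definition}
A triple $(a,b,c)$ is \emph{critical} for $k$ and $\nu$ if
\[a\geq b>0,\qquad bc=a(a-b),\qquad ka+b+c=\nu.\]
Split $\Omega$ into a set $A_0$ of mass $b$, sets $A_1,\dots,A_k$ of mass $a$, and a set $A_*$ of mass $c$. Let $W_{a,b,c}$ be $1$ inside each of $A_0,\dots,A_k$ and between $A_0$ and $A_*$, and $0$ elsewhere.
\end{definition}

We have $\varphi_r(W_{a,b,c})=ba^k$ and $\rho(W_{a,b,c})=ka^2+b^2+2bc$. The critical triples are
\[(a,b,c)=\frac\nu D\bigl(\tau,\,1,\,\tau(\tau-1)\bigr),\qquad \tau\geq1,\quad D=\tau^2+(k-1)\tau+1.\]
The logarithmic derivative of $ba^k$ with respect to $\tau$ is $-((k+2)\tau^2+(k-1)\tau-k)/(\tau D)$, which is negative. So $ba^k$ takes each value in $(0,(\nu/r)^r]$ exactly once.

\begin{theorem}\label{thm:graphon}
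Let $k\geq0$ and let $W$ be a graphon of mass $\nu$. Then $\varphi_r(W)\leq(\nu/r)^r$. If $\varphi_r(W)=ba^k$ for a critical triple $(a,b,c)$, then
\[\rho(W)\geq ka^2+b^2+2bc,\]
with equality only if $W=W_{a,b,c}$ almost everywhere, for some partition of $\Omega$.
\end{theorem}
\begin{proof}
We use induction on $k$. For $k=0$, the number $\varphi_1(W)=b$ is the mass of the set of points $x$ with $W(x,\cdot)=1$ almost everywhere, and the claims are clear. Let $k\geq1$, and assume for now that $\nu=1$.

Let $\delta$ be the essential infimum of $d$. By induction, $f\leq((1-\delta)/k)^k$ almost everywhere. So \eqref{eq:f} gives
\begin{equation}\label{eq:turan}
\varphi_r(W)\leq\delta\Bigl(\frac{1-\delta}k\Bigr)^k\leq r^{-r},
\end{equation}
where the last inequality is strict unless $\delta=1/r$.

\medskip\noindent\emph{Step 1: optimality conditions.} Define a continuous function $\rho^*$ on $[0,r^{-r}]$ by $\rho^*(0)=0$ and
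\[\rho^*(ba^k)=ka^2+b^2+2bc=ka^2+2b(1-ka)-b^2\]
for critical triples. The differential of the right-hand side is $2k(a-b)\,da+2c\,db$. Since $bc=a(a-b)$, this equals $(2c/a^k)\,d(ba^k)$. So $\rho^*$ is strictly increasing, with derivative $2c/a^k$ in the interior.

The function $\rho^*(\varphi_r(W))-\rho(W)$ is upper semicontinuous. It therefore attains its maximum, which is non-negative because of the graphons $W_{a,b,c}$. It suffices to show that a maximizer $W$ with $\varphi_r(W)=ba^k>0$ equals $W_{a,b,c}$. Fix such a $W$, and note that $\rho(W)\leq ka^2+b^2+2bc$.

Suppose that $c>0$. Replace $\mu$ by $(1+\eps\psi)\mu$, where $\psi$ is bounded and $\int\psi\,d\mu=0$. For small $|\eps|$ this does not change the set $\{g=0\}$. The derivatives of $\varphi_r$ and $\rho$ at $\eps=0$ are $\int\psi f\,d\mu$ and $2\int\psi d\,d\mu$. Hence $d-cf/a^k$ is constant almost everywhere.

Suppose instead that $c=0$. Then equality holds in \eqref{eq:turan} and $\rho(W)\leq1/r$, so $d=1/r$ almost everywhere. As $f\leq r^{-k}$ and $\int f\,d\mu=r^{-k}$, also $f=r^{-k}$ almost everywhere.

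Now rescale $\mu$ so that $a=1$, and put $\theta=1-b$. Then
\[\varphi_r(W)=b,\qquad bc=\theta,\qquad \nu=k+b+c=r+\theta^2/b,\qquad \rho(W)\leq b\nu+r\theta.\]
In both cases there is a constant $\eps$ such that
\begin{equation}\label{eq:stationary}
d=b-\eps+cf\quad\text{almost everywhere.}
\end{equation}
Integrating gives $\rho(W)=(b-\eps)\nu+r\theta$, so $\eps\geq0$.

\medskip\noindent\emph{Step 2: a link with few edges.} Suppose that $c>0$. Since $g(\mathbf x)=0$ implies $\sum_id(x_i)\geq\nu$, the set where $d\geq\nu/r>1$ has positive measure. On this set $cf>\theta=cb$, that is, $f>b$. If $c=0$, then $f=b=1$ almost everywhere. So we can fix a point $x$ that satisfies \eqref{eq:f} and \eqref{eq:stationary} and for which $F=f(x)$ satisfies
\begin{equation}\label{eq:F}
F>b\qquad\text{or}\qquad F=b=1.
\end{equation}
The link $W_x$ has mass $\nu_x=k+c(1-F)+\eps$. By induction, $\nu_x\geq kF^{1/k}\geq b$. Using \eqref{eq:stationary} and then \eqref{eq:f}, we get
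\begin{equation}\label{eq:upper}
\rho(W_x)\leq\int\bigl(1-W(x,y)\bigr)d(y)\,d\mu(y)\leq(b-\eps)\nu_x+k\theta\leq k+\theta(1-F).
\end{equation}

\medskip\noindent\emph{Step 3: the link is a Turán graphon.} Let $(a',q,c')$ be the critical triple for $k-1$ and $\nu_x$ with $q\,(a')^{k-1}=F$. By induction,
\[\rho(W_x)\geq(k-1)(a')^2+q^2+2qc'\geq kF^{2/k}.\]
Together with \eqref{eq:upper} this shows $F\leq1$. Since $q^k\leq F$, also $q\leq1$.

Put $\alpha=(k-1)(a'-1)$. Then
\[\alpha\geq\log(F/q)\geq1-q/F,\qquad (k-1)(a')^2\geq k-1+2\alpha,\qquad c'=1+c(1-F)+\eps-\alpha-q.\]
Therefore
\[\rho(W_x)\geq k-(1-q)^2+2(1-q)\alpha+2qc(1-F)+2q\eps.\]
Comparing with \eqref{eq:upper}, we obtain $E(F)+2q\eps\leq0$, where
\[E(u)=-(1-q)^2+2(1-q)\Bigl(1-\frac qu\Bigr)+(2qc-\theta)(1-u).\]
The function $E$ is concave for $u>0$. Substituting $c=(1-b)/b$ and $\theta=1-b$ gives
\[E(b)=\Bigl(\frac2b-1\Bigr)(q-b)^2,\qquad E(1)=(1-q)^2.\]
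By \eqref{eq:F} and concavity, $E(F)\geq0$, with strict inequality unless $q=1$. Hence $q=1$ and $\eps=0$. It follows that $F=1$ and $\nu_x=k$. Thus $\rho(W_x)=k$, and equality holds throughout \eqref{eq:upper}. By induction, $W_x$ consists of $k$ disjoint cliques, each of mass $1$ in the measure of the link.

\medskip\noindent\emph{Step 4: the structure of $W$.} Equality in the first step of \eqref{eq:upper} says that, for almost every $z$ with $W(x,z)>0$,
\[\int\bigl(1-W(x,y)\bigr)W(y,z)\,d\mu(y)=0.\]
Let $A=\{z:W(x,z)<1\}$. For almost every $z\in A$ this integral equals $1$. So $W(x,\cdot)=0$ on $A$, and $W=0$ between $A$ and its complement. Thus $W$ is the disjoint union of $k$ cliques of mass $1$ and a graphon $W'$ of mass $b+c$.

A tuple with $g=0$ must have one point in each of these $r$ pieces. Hence $\varphi_1(W')=b$, while $\rho(W')\leq b^2+2bc$. The case $k=0$ now shows that $W=W_{a,b,c}$.
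\end{proof}

\begin{corollary}\label{cor:stability}
Let $k\geq1$ and let $(a,b,c)$ be critical for $k$ and mass $1$. Consider a sequence of graphs $H$ on $n\to\infty$ vertices with $2e(H)/n^2\to ka^2+b^2+2bc$. Then $h_r(H)$ and the number of maximal $r$-cliques of $\overline H$ are both at most $(ba^k+o(1))n^r$.

Suppose that one of them is at least $(ba^k-o(1))n^r$. Then $V(H)$ has a partition into sets $A_0,A_1,\dots,A_k,A_*$ of sizes $bn,an,\dots,an,cn$, up to $o(n)$, with the following property. Apart from $o(n^2)$ pairs, the edges of $H$ are the pairs inside one of $A_0,\dots,A_k$ and the pairs between $A_0$ and $A_*$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:order}, both quantities are at most $\sum_\sigma r/(r+g(\sigma))$. For fixed $p$, this sum is at most $(\varphi_r^{(p)}(W_H)+o(1))n^r$, where $W_H$ is the graphon of $H$. Indeed, the terms with $g(\sigma)>\sqrt n$ are $o(1)$, and for the other terms $(1-(g(\sigma)+r)/n)^p=1-o(1)$.

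Along a subsequence that converges to a graphon $W$, both quantities are therefore at most $(\varphi_r(W)+o(1))n^r$. By Theorem \ref{thm:graphon}, $\varphi_r(W)\leq ba^k$, with equality only for $W=W_{a,b,c}$. This graphon is a step function with values $0$ and $1$, so convergence to it in the cut norm implies convergence in $L^1$.
\end{proof}

Models attain both bounds asymptotically: take a critical triple with slightly larger $\tau$ and round its entries times $n$. This proves the asymptotic formula in the introduction.

\section{The maximum value of $\beta_k(X(G))$ for $|E(G)|\geq e_{n,k+1}$}\label{sec:exact}
\begin{theorem}\label{thm:main}
For every $k\geq1$ there is an $n_0$ such that, for all $n\geq n_0$, all $e_{n,k+1}\leq m\leq\binom n2$, and every coefficient field,
\[\max\bigl\{\beta_k(X(G)):|V(G)|=n,\ |E(G)|=m\bigr\}=M_k(n,m).\]
\end{theorem}

By Proposition \ref{prop:attain}, only the upper bound remains. For $m=e_{n,r}$ it follows from Lemma \ref{lem:chain}, because $\sum_i(q_i+1)\leq n$ there and $\overline{\TG_{n,r}}$ is a model.

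Suppose that the theorem fails. Then there is a sequence of graphs $H$ on $n\to\infty$ vertices, with $e(H)=\binom n2-m$ and $m>e_{n,r}$, such that
\[h:=h_r(H)>M_k(n,m).\]
The field may vary along the sequence. Passing to a subsequence, we may assume that $2e(H)/n^2\to\rho\in[0,1/r]$. We reach a contradiction by finding a model that beats $H$. We treat $\rho<1/r$ in Section \ref{sec:away} and $\rho=1/r$ in Section \ref{sec:near}.

\subsection{The approximate structure}
All $o(\cdot)$ terms are uniform over vertices. \emph{Almost all} of a set means all but $o(n)$ of its vertices, and $S\approx S'$ means that $|S\triangle S'|=o(n)$.

Assume in this subsection that $\rho>0$, and let $(a,b,c)$ be the corresponding critical triple. Since $h>M_k(n,m)\geq(ba^k-o(1))n^r$, Corollary \ref{cor:stability} gives $h=(ba^k+o(1))n^r$ and a partition $A_0,\dots,A_k,A_*$. If $c=0$, we take $A_*=\emptyset$. Almost all vertices are \emph{typical}, meaning that their neighborhoods agree up to $o(n)$ vertices with those prescribed by the partition.

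\begin{lemma}\label{lem:cover}
Every vertex of $H$ is adjacent to almost all of one of the sets $A_0,\dots,A_k$.
\end{lemma}
\begin{proof}
An $r$-set of typical vertices that misses one of $A_0,\dots,A_k$ leaves a positive proportion of all vertices undominated. So in Lemma \ref{lem:order}, the sets that are not transversals of $A_0,\dots,A_k$ contribute $o(n^r)$. The number of transversals is $h+o(n^r)$. By the second bound in that lemma, for every vertex $w$ only $o(n^r)$ of them miss $N(w)$. That is, $\prod_i|A_i\setminus N(w)|=o(n^r)$.
\end{proof}

\subsection{Away from the Turán density}\label{sec:away}
Let $\rho<1/r$. We pivot at a vertex $v$ of minimum degree $\delta$. The order on $T=N(v)$ and a constant $\eta\in(0,1)$ are specified below.

Choose a set $R$ among the $R_u$ for which $P=h_k(R)$ is largest. Call $u\in T$ \emph{rich} if $h_k(R_u)\geq\eta P$, and \emph{poor} otherwise. Let $B$ be the set of rich vertices, and put
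\[q_0=|B|,\qquad z=\delta-q_0,\qquad U=\bigcup_{u\in B}R_u,\qquad C=V(H)\setminus(U\cup B).\]
By \eqref{eq:pivot},
\begin{equation}\label{eq:poor}
h\leq q_0P+L,\qquad\text{where }L=\sum_{u\text{ poor}}h_k(R_u)\leq z\eta P.
\end{equation}
Apply Lemma \ref{lem:chain} to $H[R]$ with $j=k$. We get sets $N_1,\dots,N_k$ and numbers $q_1,\dots,q_k$ with $P\leq q_1\cdots q_k$. Put
\[t=|R|-\sum_{i=1}^k(q_i+1),\qquad s=n-\sum_{i=0}^k(q_i+1).\]

Define $x$ so that exactly $q_0|C|+x$ edges meet $C$. Let $x'$ be the number of non-adjacent pairs $(u,w)\in B\times C$. In such a pair $w\notin R_u$, so $w$ is a poor vertex that precedes $u$. Every vertex of $C$ has degree at least $q_0+z$. When we sum the degrees over $C$, edges to $B$ are counted once and other edges at most twice. Hence
\begin{equation}\label{eq:x}
x\geq\tfrac12\bigl(z|C|-x'\bigr).
\end{equation}

\begin{lemma}\label{lem:reduction}
A model beats $H$ if the following three conditions hold.
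\begin{enumerate}
\item[(a)] At least $q_0|U\setminus R|$ edges meet $U\setminus R$ but not $C$.
\item[(b)] $e(R)\geq\sum_{i=1}^k\binom{q_i+1}2+q_0t$.
\item[(c)] Some integer $p$ with $0\leq p\leq s$ satisfies $pq_0P/q_1\geq L$ and $p(q_1-q_0+p)\leq x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $B\setminus U$ is a clique, since a later non-neighbor of a rich vertex lies in $U$. Let $q'=|B\setminus U|$. The edges inside $R$, those inside $B\setminus U$, those in (a), and those that meet $C$ form four disjoint classes. We have $\binom{q_0}2-\binom{q'}2\leq q_0(q_0-q')$ and $n=|R|+|U\setminus R|+q'+|C|$. Therefore
\[e(H)-x\geq e(R)+\binom{q'}2+q_0\bigl(|U\setminus R|+|C|\bigr)\geq e(R)+\binom{q_0}2+q_0\bigl(n-|R|-q_0\bigr).\]
By (b), the right-hand side is at least the number of edges of $J(q_0,\dots,q_k;s)$.

Now increase $q_1$ by $p$ and decrease $s$ by $p$. This adds $p(q_1-q_0)+\binom{p+1}2\leq x$ edges. The new value of $h_r$ is at least $q_0P(1+p/q_1)$, which is at least $h$ by \eqref{eq:poor}.
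\end{proof}

We take $p=0$ if $L=0$, and $p=\lceil z\eta q_1/q_0\rceil$ otherwise. The inequality $pq_0P/q_1\geq L$ then holds by \eqref{eq:poor}. We verify the remaining conditions in two cases.

\medskip\noindent{\bf Case 1: $\rho=0$.} Put $\lambda=\sqrt{e(H)}=o(n)$. First apply Lemma \ref{lem:chain} to $H$ itself with $j=r$. We mark the resulting data with tildes, so that $\tilde q_1=\delta$.

Suppose that $\delta=1$. At least $\binom{\tilde q_i+1}2+\tilde t_i$ edges of $H[\tilde S_i]$ meet $\tilde N_i$. For $\tilde q_i\geq2$ this follows by summing degrees, and for $\tilde q_i=1$ it holds because $\tilde N_i$ is a closed neighborhood. So $J(1,\tilde q_2,\dots,\tilde q_r;\sum_i\tilde t_i)$ beats $H$.

Assume therefore that $\delta\geq2$. The centers of the $r$ closed neighborhoods have total degree at least $n-\sum_i\tilde q_i=n-o(n)$. All other vertices have degree at least $2$, so $\lambda^2\geq(3/2-o(1))n$. Consider the model whose first parameter is $\lfloor3\lambda^2/(4n)\rfloor\geq1$ and whose $k$ cliques have $\lfloor\lambda/\sqrt{2k}\rfloor$ vertices each. It has at most $\lambda^2$ edges, so $h$ is at least a constant times $\lambda^{k+2}/n$.

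Order $T$ arbitrarily. We have $h\leq\delta P$ and $\delta\leq2\lambda^2/n$, and $P=O(\lambda^k)$ by \eqref{eq:crude}. Hence
\[\delta=\Theta(\lambda^2/n)=o(\lambda),\qquad P=\Theta(\lambda^k),\qquad h\geq\gamma\delta P,\]
where $\gamma>0$ and the implied constants depend only on $k$. For $\eta\leq\gamma/2$, inequality \eqref{eq:poor} gives $q_0\geq\gamma\delta/2$. Each of $q_1,\dots,q_k$ is at most $2\lambda$ and their product is at least $P$, so each is $\Theta(\lambda)$. In particular $q_i\geq2q_0$ for $i\geq1$, and (b) follows from $2e(R)\geq\sum_i|N_i|q_i$.

For rich $u$, the last bound in \eqref{eq:crude} shows that $\delta(R_u)$ is at least a constant times $\eta\lambda$. The same then holds for $\delta(U)$. So $\delta(U)\geq2q_0$, which gives (a), and $|U|=O(\lambda)$.

It follows that $|C|=n-o(n)$, and likewise $s=n-o(n)$. As $x'\leq z\delta$, inequality \eqref{eq:x} gives $x\geq zn/3$. This settles (c) if $p=0$. Otherwise $z\geq1$. Since $z\eta\leq q_0$, we have $p\leq q_1\leq2\lambda$, and so
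\[p(q_1-q_0+p)\leq4\lambda p\leq4\lambda+8z\eta\lambda^2/q_0.\]
Here $\lambda^2/q_0=O(n)$, with a constant that does not depend on $\eta$. For small $\eta$ the right-hand side is at most $zn/3$, and (c) holds.

\medskip\noindent{\bf Case 2: $0<\rho<1/r$.} Now $a>b$ and $c=(a-b)a/b>a-b$. Put $\eta=b/(4a)$ and $A=A_1\cup\dots\cup A_k$. Typical vertices of $A_*$ have degree $(b+o(1))n$, so Lemma \ref{lem:cover} gives $T\approx A_0$. Order $T$ by increasing number of non-neighbors in $A_0\cup A_*$.

Almost all vertices of $T$ have $o(n)$ such non-neighbors, and they come first. Consequently, every $R_u$ contains only $o(n)$ vertices of $A_0$. It thus spans at most $(ka^2/2+o(1))n^2$ edges, and $P\leq(a^k+o(1))n^k$ by \eqref{eq:crude}. Comparing with \eqref{eq:poor}, we get
\[P=(a^k+o(1))n^k,\qquad z=o(n),\qquad q_0=(b+o(1))n.\]

\emph{Condition (a).} By \eqref{eq:crude}, there is a constant $\gamma>0$ such that $\delta(R_u)\geq\gamma n$ for all rich $u$. Such an $R_u$ contains no typical vertex of $A_*$, so it has only $o(n)$ vertices outside $A$. Hence every vertex of $U$ has at least $(\gamma-o(1))n$ neighbors in $A$, and $U\setminus A$ contains no typical vertex. Since $|R|\geq kP^{1/k}$, we conclude that
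\[R\approx U\approx A,\qquad C\approx A_*.\]
By Lemma \ref{lem:cover}, every vertex of $U$ has at least $(\min\{a,b+\gamma\}-o(1))n$ neighbors in $A\cup A_0$. More than $q_0$ of them lie outside $C\cup(U\setminus R)$. This proves (a).

\emph{Condition (b).} We have $q_1+\dots+q_k\leq|R|$ and $q_1\cdots q_k\geq P$. So $q_i=(a+o(1))n$ and $|N_i|=(a+o(1))n$ for $i\geq1$. If a set $S_i$ of Lemma \ref{lem:chain} contains a typical vertex of $A_l$, then its minimum degree forces it to contain almost all of $A_l$. After renumbering the $A_l$, we therefore have $N_i\approx A_i$.

Apply Lemma \ref{lem:order} to $H[R]$ with $j=k$. The sets that are not transversals of $N_1,\dots,N_k$ contribute $o(n^k)$. There are $P+o(n^k)$ transversals, and one that does not dominate $R$ contributes at most $k/(k+1)$. So all but $o(n^k)$ transversals dominate $R$. By averaging over families of $\min_i|N_i|$ disjoint transversals, we find $(a-o(1))n\geq q_0$ disjoint transversals that dominate $R$.

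In $H[R]$, each of these has degree sum at least $|R|-k=\sum_{i\geq1} q_i+t$, while every vertex of $N_i$ has degree at least $q_i$. Since $q_i\geq q_0$,
\[2e(R)\geq\sum_{i=1}^k|N_i|q_i+q_0t\geq\sum_{i=1}^kq_i(q_i+1)+2q_0t.\]

\emph{Condition (c).} Let $u$ be rich. It is not adjacent to almost all of any $A_l$ with $l\geq1$, for otherwise $R_u$ would contain only $o(n^k)$ independent $k$-sets. By Lemma \ref{lem:cover}, it is adjacent to almost all of $A_0$. It is also adjacent to almost all of $A_*$, because $R_u\cup T$ contains only $o(n)$ vertices of $A_*$. By the choice of the order,
\begin{equation}\label{eq:precede}
\text{a vertex that precedes a rich vertex is adjacent to almost all of }A_0\cup A_*.
\end{equation}
Hence $x'\leq z\cdot o(n)$, and \eqref{eq:x} gives $x\geq z(c/2-o(1))n\geq0$. Since $s=(c+o(1))n$, this settles (c) if $L=0$.

Let $L>0$. We claim that
\begin{equation}\label{eq:xlarge}
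x\geq\max\{1,z/2\}\,(c-o(1))n.
\end{equation}
Only $z=1$ needs an argument. Let $w$ be the poor vertex. If $w$ is not last in $T$, then by \eqref{eq:precede} its edges to $C$ give \eqref{eq:xlarge}. If $w$ is last, then $x'=0$, so $x$ is the number of edges of $H-B$ that meet $C$. As $h_k(R_w)=L>0$, the graph $H[R_w]$ has at most $k$ components. Thus $H-B$ has at most $r$ components, and a rooted spanning forest shows that $x\geq|C|-r$. This proves \eqref{eq:xlarge}.

Finally, $p\leq\lceil z/3\rceil\leq\max\{1,z/2\}$ and $p=o(n)$. So $p\leq s$, and
\[p(q_1-q_0+p)=p\,(a-b+o(1))n\leq x\]
because $c>a-b$. This proves (c).

\subsection{Near the Turán density}\label{sec:near}
Let $\rho=1/r$ and $\ell=n/r$. Then $h=(1+o(1))\ell^r$, and each $A_i$ has $\ell+o(n)$ vertices. Fix $\eta>0$ sufficiently small in terms of $k$, and put $\eps=3\eta r^{k-1}$.

Let $Z$ be the set of vertices of degree greater than $(1+\eta)\ell$, so that $|Z|=o(n)$. Let $H'=H-Z$. By Lemma \ref{lem:basic}(i),
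\begin{equation}\label{eq:Z}
h_r(H')\geq h-|Z|n^k,\qquad e(H')\leq e(H)-|Z|\bigl((1+\eta)\ell-o(n)\bigr).
\end{equation}
By Lemma \ref{lem:cover}, each vertex of $H'$ is adjacent to almost all of exactly one $A_i$. This partitions $V(H')$ into classes $V_i\approx A_i$. Each vertex has $o(n)$ non-neighbors in its own class and at most $2\eta\ell$ neighbors in the other classes. So \eqref{eq:crude} gives, for $S\subseteq V(H')$,
\begin{equation}\label{eq:small}
h_k(S)\leq\eps\ell^k\quad\text{if $S$ meets some $V_i$ in a non-empty set of $o(n)$ vertices.}
\end{equation}

\begin{lemma}\label{lem:near}
Some model beats $H'$.
\end{lemma}
\begin{proof}
Let $G_i$ be the complement of $H[V_i]$. Let $q_i+1$ be its number of components, and put $s_i=|V_i|-q_i-1$. Number the classes so that $s_0\geq s_1\geq\dots\geq s_k$. Let $y$ be the number of edges of $H'$ between different classes. We compare $H'$ with
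\[J^*=\bigsqcup_{i=0}^k\Sigma(q_i,s_i),\qquad e(J^*)=\sum_{i=0}^k\Bigl(\binom{|V_i|}2-\binom{s_i+1}2\Bigr).\]
Put
\[\Gamma=h_r(H')-q_0\cdots q_k,\qquad I=e(H')-e(J^*)=y+\sum_{i=0}^k\Bigl(\binom{s_i+1}2-e(G_i)\Bigr).\]
Every term in the last sum is non-negative. It suffices to change the parameters of $J^*$, keeping each $q_i+s_i$ fixed, so that the product grows by at least $\Gamma$ and at most $I$ edges are added. We may assume that $\Gamma>0$. Then $y\geq1$ by Lemma \ref{lem:basic}(ii).

\medskip\noindent\emph{A first bound on $\Gamma$.} Choose a rooted spanning tree in each component of each $G_i$. Delete the non-roots one at a time, children before parents. When $u$ is deleted, its parent is still present and is not adjacent to $u$ in $H$. By Lemma \ref{lem:basic}(i) and \eqref{eq:small}, each deletion lowers $h_r$ by at most $\eps\ell^k$. The roots in each class form a clique, so Lemma \ref{lem:basic}(iii) gives
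\begin{equation}\label{eq:first}
\Gamma\leq\eps\ell^k(s_0+\dots+s_k).
\end{equation}
In particular, $s_0\geq1$ and $q_0\cdots q_k\geq(1-r\eps-o(1))\ell^r$. As $q_i\leq\ell+o(n)$, we get $q_i=(1+O(\eps))\ell$ and $s_i=O(\eps\ell)$ for all $i$. Lowering any $s_i$ by one thus raises the product by at least $\ell^k/2$.

\medskip\noindent\emph{A second bound on $\Gamma$.} We claim that
\begin{equation}\label{eq:second}
\Gamma\leq\eps\ell^k\bigl(ks_1+\min\{s_0,\,6I/s_0\}\bigr).
\end{equation}
By \eqref{eq:first}, we may assume that $I<s_0^2/6$. Let $Q$ be the vertex set of a largest component of $G_0$, and write $|Q|=\kappa+1$. Then $e(G_0)\leq(\kappa+1)s_0/2$, so $s_0-\kappa\leq2I/s_0<s_0/3$.

At most $I$ edges of $H'$ lie inside $Q$ or join different classes. So some $v\in Q$ lies on at most $2I/(\kappa+1)\leq3I/s_0$ of them. Since $|V_0\setminus Q|=q_0+s_0-\kappa$, the degree of $v$ is at most $q_0+5I/s_0$. Make $v$ the root of $Q$.

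Delete the non-roots of $V_1,\dots,V_k$ as before, losing at most $ks_1\eps\ell^k$. Then pivot at $v$, taking its neighbors $u$ in the following order.
\begin{enumerate}
\item The non-roots in $V_0$, children before parents. Each contributes at most $\eps\ell^k$, by \eqref{eq:small}.
\item The $q_0$ roots in $V_0\setminus Q$. Here $R_u$ misses $V_0$, so each contributes at most $q_1\cdots q_k$.
\item The neighbors outside $V_0$. Here $R_u$ misses the class of $u$ and contains $o(n)$ vertices of $V_0$. Either \eqref{eq:small} applies, or $R_u$ is a union of $k-1$ cliques and contributes nothing.
\end{enumerate}
There are at most $5I/s_0$ neighbors of the first and third kinds. This proves \eqref{eq:second}.

\medskip\noindent\emph{Changing the parameters.} Let $p=\min\{s_0,\lfloor I/s_0\rfloor\}$. By \eqref{eq:second},
\[\Gamma\leq(k+12)\,\eps\ell^k\max\{p,s_1,1\}.\]
We have three moves at our disposal.
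\begin{itemize}
\item If $p\geq1$, lower $s_0$ by $p$. This adds at most $ps_0\leq I$ edges and gains at least $p\ell^k/2$.
\item If $s_1\geq2$, replace $(s_0,s_1)$ by $(s_0+\lceil s_1/2\rceil,0)$. This adds no edges, because $\lceil s_1/2\rceil(s_0+1)\geq\binom{s_1+1}2$. It gains at least $s_1\ell^k/4$, because $\lceil s_1/2\rceil\leq2s_1/3$.
\item If $s_1=1$, lower $s_1$ to $0$. This adds one edge, which is allowed since $I\geq y\geq1$, and gains at least $\ell^k/2$.
\end{itemize}
As $\eps$ is small, one of these moves gains at least $\Gamma$, unless $p=s_1=0$.

It remains to exclude $p=s_1=0$. In that case $V_1,\dots,V_k$ are cliques and $1\leq y\leq I<s_0$. If $G_0$ had two components with more than one vertex, then $\binom{s_0+1}2-e(G_0)\geq s_0-1$, and so $I\geq s_0$. Hence $G_0$ consists of one component $Q$ with $s_0+1$ vertices and a set $B$ of $q_0$ isolated vertices.

At most $I\leq s_0-1$ edges of $H'-B$ meet $Q$. Therefore at least two components of $H'-B$ lie inside $Q$. Moreover, each of $V_1,\dots,V_k$ has more than $y$ vertices, so it contains a vertex with no neighbor in another class. This gives $k+2$ vertices with pairwise disjoint closed neighborhoods in $H'-B$. By Lemma \ref{lem:packing}, $h_r(H'-B)=0$.

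Each vertex of $B$ dominates $V_0$. By Lemma \ref{lem:basic}(i) and (iii), adding it back raises $h_r$ by at most $q_1\cdots q_k$. So $\Gamma\leq0$, contrary to our assumption.
\end{proof}

Let $J(q_0,\dots,q_k;s)$ be a model that beats $H'$. By \eqref{eq:Z}, $q_0\cdots q_k\geq(1-o(1))\ell^r$, so $q_i=\ell+o(n)$ for all $i$ and $s=o(n)$. Increase $s$ by $|Z|$. This restores the number of vertices to $n$ and adds $|Z|(\ell+o(n))$ edges.

Then replace $(q_0,s)$ by $(q_0+1,s-1)$, and do so $2r^k|Z|$ times in total. Each step adds $o(n)$ edges and raises $h_r$ by at least $\ell^k/2$. By \eqref{eq:Z}, all these models have at most $e(H)$ edges. The parameter $s$ never reaches $0$, since the complement of the model would then be an $r$-partite graph with more than $e_{n,r}$ edges. The total gain is at least $|Z|n^k$, so the last model beats $H$. This completes the proof of Theorem \ref{thm:main}.\qed

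\section{Surviving intervals and total persistence}\label{sec:barcodes}
Let $\mathcal G=\{G_m\}$ be an edgewise filtration of $K_n$, where $G_m$ has $m$ edges. Write $\mathcal B_k(\mathcal G)$ for the degree $k$ barcode of its flag complexes.

\begin{corollary}
Let $n\geq n_0(k)$ and $e_{n,r}\leq i\leq j\leq\binom n2$. The largest possible number of intervals of $\mathcal B_k(\mathcal G)$ that contain both $i$ and $j$ is $M_k(n,j)$.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm:main}. If $M_k(n,j)>0$, take $G_j$ from Proposition \ref{prop:attain}. Its complete $r$-partite subgraph has at most $e_{n,r}\leq i$ edges, so we can choose $G_i$ between this subgraph and $G_j$. Both graphs are then joins of $r$ graphs on the same classes. By the Künneth formula, the map $\tilde H_k(X(G_i))\to\tilde H_k(X(G_j))$ is a tensor product of surjections on $\tilde H_0$. So its rank is $M_k(n,j)$.
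\end{proof}

Let $\varphi^*\colon[0,1/r]\to[0,r^{-r}]$ be the inverse of the function $\rho^*$ from the proof of Theorem \ref{thm:graphon}.

\begin{corollary}\label{cor:total}
For $k\geq1$, the total persistence of every edgewise filtration of $K_n$ satisfies
\[\sum_m\beta_k(X(G_m))\leq\Bigl(\frac k{r^{r+1}(r+2)}+\frac12\int_0^{1/r}\varphi^*(\rho)\,d\rho+o(1)\Bigr)n^{k+3}.\]
\end{corollary}
\begin{proof}
By \cite[Section 4]{BB}, a graph with at most $e_{u,r}$ edges, where $u\leq n$, has $\beta_k\leq\beta_k(X(\TG_{u,r}))\leq(u/r)^r$. Since $e_{u,r}-e_{u-1,r}=ku/r+O(1)$, the steps $m\leq e_{n,r}$ give the first term. The remaining steps give the integral, by Corollary \ref{cor:stability}.
\end{proof}

For $k=1$ the constant is $1/48+\pi/128\approx0.0454$.

\section{Discussion}\label{sec:discussion}
Theorem \ref{thm:main} and the results of \cite{BB} determine the largest $k$-th Betti number of a flag complex for all $m$, once $n$ is large. Our proof uses compactness and gives no value for $n_0(k)$. We expect that no restriction is needed.

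\begin{conjecture}
Theorem \ref{thm:main} holds for all $n\geq k+1$.
\end{conjecture}

We have not determined the largest total persistence. Corollary \ref{cor:total} adds up the maxima at the individual steps, and a single filtration cannot attain all of them. A sharp result would need a version of Theorem \ref{thm:graphon} for monotone families of graphons.

\end{document}
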